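\documentclass[leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,enumerate,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\imu}{\mathrm{i}}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pg}{\nabla_{\!\circ}}
\newcommand{\conj}{\overline}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\title[A short proof for phase-corrected gradients]{A Short Proof of the Boundedness and Continuity of Phase-corrected Gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The phase-corrected gradient of $\psi:\R^d\to\C$ is $\pg\psi=|\psi|^{-1}\conj{\psi}\,\nabla\psi$. Hientzsch, Scandone and Wegner recently showed that $\psi\mapsto\pg\psi$ is bounded and continuous from $W^{s,2}$ to $W^{s-1,2}$ for $1\leq s<\frac32$. We derive this from an inequality between three points of the plane. The argument is elementary and covers $W^{s,p}$ for all $1\leq p<\infty$ and $1\leq s<1+\frac1p$. One further application of the fundamental theorem of calculus gives their finer estimates for $p=2$, with the same constants. We also prove all the sharpness statements of their main theorem.
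\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setup of the problem and summary of main results}
Throughout, $d\geq1$ and $\psi\in W^{1,1}_{\loc}(\R^d;\C)$. Write $\psi=aP$, where $a=|\psi|$ and the polar factor $P$ is measurable with $|P|=1$. We use two standard facts \cite[Theorems 6.17 and 6.19]{LL}: $\nabla a=\RE[\conj{P}\nabla\psi]$, and $\nabla\psi=0$ almost everywhere on $\{\psi=0\}$. Thus the \emph{phase-corrected gradient}
\begin{equation*}
\pg\psi=\conj{P}\,\nabla\psi=\nabla a+\imu\Lambda,\qquad \Lambda=\IM[\conj{P}\nabla\psi],
\end{equation*}
does not depend on the choice of $P$. Its two parts are the variables in which Antonelli and Marcati \cite{AM} treat quantum fluids with vacuum. For a sequence $(\psi_n)$ we write $a_n,P_n,\Lambda_n$.

Hientzsch, Scandone and Wegner \cite{HSW} asked for which $s$ and $p$ the map $\psi\mapsto\pg\psi$ is bounded and continuous from $W^{s,p}$ to $W^{s-1,p}$, and they settled the case $p=2$. Our purpose is to give a simpler proof of their theorem. Its central part turns out to work for every finite $p$. Fractional spaces are understood in the sense of Slobodeckij.

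\begin{theorem}\label{thm:A}
Let $1\leq p<\infty$ and $1\leq s<1+\frac1p$.
\begin{enumerate}[(i)]
\item If $\nabla\psi\in W^{s-1,p}(\R^d)$, then $\|\pg\psi\|_{W^{s-1,p}}\leq C(d,s,p)\|\nabla\psi\|_{W^{s-1,p}}$.
\item If $\psi_n\to\psi$ in $L^1_{\loc}(\R^d)$ and $\nabla\psi_n\to\nabla\psi$ in $W^{s-1,p}(\R^d)$, then $\pg\psi_n\to\pg\psi$ in $W^{s-1,p}(\R^d)$.
\end{enumerate}
\end{theorem}

The range of $s$ is optimal, because $\partial_1a$ jumps when $\psi(x)=x_1$ near the origin. For $p=2$, Theorem \ref{thm:A} contains the positive results in \cite[Theorems 1.1 and 1.3]{HSW}. Taking real parts gives the following statement, which for $p=2$ is \cite[Corollary 1.2]{HSW}.

\begin{corollary}
For $s$ and $p$ as above, $\psi\mapsto|\psi|$ is continuous on $W^{s,p}(\R^d;\C)$.
\end{corollary}

\subsection{Full main results}
Let $\Delta_hG(x)=G(x+h)-G(x)$. For $\theta\in(0,1)$ and a vector field $G$, set
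\begin{equation*}
[G]_{W^{\theta,p}}^p=\int_{\R^d}\frac{\|\Delta_hG\|_{L^p}^p}{|h|^{d+\theta p}}\dd h,
\qquad
[G]_{X^{\theta,2}}^2=\int_{\R^d}\frac{\|\Delta_hG\cdot h\|_{L^2}^2}{|h|^{d+2+2\theta}}\dd h .
\end{equation*}
For $\theta<\frac12$, the space $\dot W^{\theta,2}$ consists of the $G\in L^{2d/(d-2\theta)}$ with $[G]_{W^{\theta,2}}<\infty$. The next theorem comprises all six parts of the full main result \cite[Theorem 1.8]{HSW}.

\begin{theorem}\label{thm:B}
In parts (i)--(iii), let $s\in(1,\frac32)$ and $\theta=s-1$.
\begin{enumerate}[(i)]
\item If $\nabla\psi\in\dot W^{\theta,2}$, then $\pg\psi\in\dot W^{\theta,2}$ and
\begin{equation}\label{eq:Bi}
(3-2s)^2[\nabla a]_{X^{\theta,2}}^2+(3-2s)[\Lambda]_{X^{\theta,2}}^2\leq8[\nabla\psi]_{X^{\theta,2}}^2 .
\end{equation}
Neither power of $3-2s$ can be lowered: with $\theta_n=\frac12-\frac1n$, $n\geq4$, some $\psi_n\in C_c^\infty$ satisfy $[\nabla\psi_n]_{X^{\theta_n,2}}\lesssim1$, $[\nabla a_n]_{X^{\theta_n,2}}^2\gtrsim n^2$ and $[\Lambda_n]_{X^{\theta_n,2}}^2\gtrsim n$.

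\item Suppose $\nabla\psi\in L^2$. Then $\nabla\psi\in W^{\theta,2}$ exactly when both $\pg\psi$ and $P\Lambda$ lie in $W^{\theta,2}$, and then
\begin{equation}\label{eq:Bii}
\frac{(3-2s)^2}{32}[\nabla\psi]_{X^{\theta,2}}^2\leq[\pg\psi]_{X^{\theta,2}}^2+\frac38[P\Lambda]_{X^{\theta,2}}^2\leq\frac{32}{(3-2s)^2}[\nabla\psi]_{X^{\theta,2}}^2 .
\end{equation}
For some $\psi_n\in C_c^\infty$, the fields $\pg\psi_n$ and $P_n\nabla a_n$ are bounded in $X^{\theta,2}$, but $P_n\Lambda_n$ and $\nabla\psi_n$ are not.

\item If $\psi_n\to\psi$ in $L^1_{\loc}$ and $\nabla\psi_n\to\nabla\psi$ in $W^{\theta,2}$, then $\pg\psi_n\to\pg\psi$ in $W^{\theta,2}$.

\item If $\psi\in B^{3/2}_{2,1}$, then $a\in B^{3/2}_{2,\infty}$, $\Lambda\in W^{1/2,2}$ and
\begin{equation*}
\|a\|_{B^{3/2}_{2,\infty}}^2+[\Lambda]_{X^{1/2,2}}^2\leq C(d)\|\psi\|_{B^{3/2}_{2,1}}^2 .
\end{equation*}
Along some sequence $\psi_n\to\psi$ in $B^{3/2}_{2,1}$, neither $\nabla a_n\to\nabla a$ in $B^{1/2}_{2,\infty}$ nor $\Lambda_n\to\Lambda$ in $W^{1/2,2}$.

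\item If $\varepsilon\in(0,\frac12)$ and $\nabla\psi\in W^{1/2+\varepsilon,2}$, then $\Lambda\in W^{1/2,2}$ and
\begin{equation*}
[\Lambda]_{X^{1/2,2}}^2\leq\frac43[\nabla\psi]_{X^{1/2,2}}^2+\frac7\varepsilon[\nabla\psi]_{X^{1/2+\varepsilon,2}}[\nabla\psi]_{X^{1/2-\varepsilon,2}} .
\end{equation*}

\item For every $s\geq\frac32$, some $\psi\in W^{s,2}$, with $\psi$ and $\pg\psi$ smooth, has $\nabla a\notin W^{s-1,2}$ and $\Lambda\notin W^{s-1,2}$. Some $\psi\in W^{2,2}$, with $\psi$ and $\pg\psi$ smooth, has $\nabla a\notin W^{1/2,2}$ and $\Lambda\notin B^{1/2}_{2,1}$.
\end{enumerate}
\end{theorem}

\subsubsection*{Organization of the proofs}
Theorem \ref{thm:A}, which includes Theorem \ref{thm:B}(iii), is proved in Sections \ref{sec:core} and \ref{sec:cont}. These use only Section \ref{sec:moduli} and can be read by themselves. The estimates in (i), (ii), (iv) and (v) are proved in Section \ref{sec:Lambda}. All the examples, including (vi), are in Section \ref{sec:examples}. We do not revisit the supplementary results of \cite{HSW}, such as the conditional ones for $s\in[\frac32,2]$.

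\subsection{Comparison to the literature}
Boundedness of $u\mapsto|u|$ below the threshold $1+\frac1p$ is due to Bourdaud and Meyer \cite{BM}, who apply Hardy's inequality between the zeros of $u$, and to Oswald \cite{Os}, who approximates by linear splines. Pineau and Taylor \cite{PT} use piecewise linear approximation for powers of complex-valued functions. Continuity was listed as open in \cite{BS,MN}.

To our knowledge, \cite{HSW} contains the only earlier proof of Theorem \ref{thm:B}. It first bounds $\nabla a$ by the method of \cite{BM}. It then reaches $\Lambda$ through a polarization identity, which rests on fourteen auxiliary identities, checked by computer algebra, and on a bootstrap in the regularity. Continuity is obtained by passing to the limit in that identity, and the Besov bound for $a$ is taken from Moussai \cite{Mo}. We need none of these results.

Several ideas below are borrowed. The first step of Lemma \ref{lem:three} is a two-edge version of the classical fact that total curvature bounds the angle which a curve subtends at a point; see \cite[Theorem 1.1]{EWW}, and \cite{PS} for polygons. The iteration over scales is that of Marchaud's inequality \cite{Ma}. Proposition \ref{prop:id} was found by tracing the origin of the polarization identity of \cite{HSW}. It produces the same combination of $\nabla a$ and $\Lambda$, and we extract the constants by Young's inequality as is done there. Lemma \ref{lem:rho} is a variant of \cite[Lemma 2.2]{HSW}, and the examples are adapted from \cite[Section 6]{HSW}. What we believe to be new is Lemma \ref{lem:three} with its use here, the short derivation of Proposition \ref{prop:id}, and the case $p\neq2$ of Theorem \ref{thm:A}.

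\subsection{Idea of the proof}
The difficult term in $\Delta_h\pg\psi$ is $(\Delta_h\conj P)\nabla\psi$. We measure it by the product of an angle and a chord,
\begin{equation}\label{eq:M}
M_h(x)=\angle\big(P(x),P(x+h)\big)\,|\psi(x+h)-\psi(x)| ,
\end{equation}
where $\angle(z,w)\in[0,\pi]$ is the angle between $z,w\in\C\setminus\{0\}$. Suppose that $\psi$ is affine and nonzero on the segment from $x$ to $x+2h$. When the segment is halved, the angles add up and the chords are halved, so
\begin{equation*}
M_h(x)+M_h(x+h)=\tfrac12M_{2h}(x).
\end{equation*}
For general $\psi$, the inequality ``$\leq$'' survives up to a multiple of the second difference of $\psi$, however close $\psi$ comes to zero. The left-hand side has $L^p$ norm at least $2^{1/p}\|M_h\|_{L^p}$. Each halving of $h$ therefore gains a factor $2^{-1-1/p}$, which is where the threshold $1+\frac1p$ comes from.

\section{Preliminaries}

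\subsection{Moduli of continuity}\label{sec:moduli}
For $G\in L^p$ let $\omega_G(t)=\sup_{|h|\leq t}\|\Delta_hG\|_{L^p}$. We use the standard descriptions \cite[Sections 2.3.8 and 2.5.12]{Tr}
\begin{gather}
[G]_{W^{\theta,p}}\asymp\|\omega_G\|_{Y},\qquad Y=L^p\big((0,\infty),t^{-1-\theta p}\dd t\big),\label{eq:Y}\\
\|G\|_{B^{1/2}_{2,q}}\asymp\|G\|_{L^2}+\|t^{-1/2}\omega_G\|_{L^q(\dd t/t)},\qquad
\|f\|_{B^{3/2}_{2,q}}\asymp\|f\|_{L^2}+\|\nabla f\|_{B^{1/2}_{2,q}},\notag
\end{gather}
with $p=2$ in the second line. The following lemma is the known case $s=1$; compare \cite{AM}.

\begin{lemma}\label{lem:Lp}
If $\psi_n\to\psi$ and $\nabla\psi_n\to\nabla\psi$ almost everywhere, then $\pg\psi_n\to\pg\psi$ almost everywhere. If $\psi_n\to\psi$ in $L^1_{\loc}$ and $\nabla\psi_n\to\nabla\psi$ in $L^p$, then $\pg\psi_n\to\pg\psi$ in $L^p$.
\end{lemma}
\begin{proof}
We have $|\pg\psi_n-\pg\psi|\leq|\nabla\psi_n-\nabla\psi|+|P_n-P||\nabla\psi|$. If $\psi_n\to\psi$ almost everywhere, the last term tends to zero almost everywhere, since $P_n\to P$ where $\psi\neq0$ and $\nabla\psi=0$ elsewhere. For the second claim, use subsequences and dominated convergence.
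\end{proof}

\subsection{Two Fourier computations}
These are needed only for Theorem \ref{thm:B}. The first is the quadratic case of the fractional Korn inequality \cite{SM}.

\begin{lemma}\label{lem:korn}
For $G\in L^2(\R^d;\C^d)$, with constants locally uniform in $\theta\in(0,1)$,
\begin{equation*}
[G]_{X^{\theta,2}}^2\asymp[G]_{W^{\theta,2}}^2\asymp\int|\xi|^{2\theta}|\widehat G|^2\dd\xi\gtrsim\int_0^\infty\|\Delta_{te_1}G\|_{L^2}^2\frac{\dd t}{t^{1+2\theta}} .
\end{equation*}
\end{lemma}
\begin{proof}
By Plancherel's theorem, $[G]_{X^{\theta,2}}^2=\int q(\xi,\widehat G(\xi))\dd\xi$, where
\begin{equation*}
q(\xi,v)=\int|\eul^{\imu h\cdot\xi}-1|^2|v\cdot h|^2|h|^{-d-2-2\theta}\dd h .
\end{equation*}
This function is homogeneous of degree $2\theta$ in $\xi$ and quadratic in $v$. For $|\xi|=|v|=1$ it is positive and continuous in $(\xi,v,\theta)$. Hence $q\asymp|\xi|^{2\theta}|v|^2$. In the same way, $[G]_{W^{\theta,2}}^2$ has the symbol $C|\xi|^{2\theta}$, and the last integral has the symbol $C'|\xi_1|^{2\theta}$.
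\end{proof}

For $x\in\R^d$, $t>0$ and $e\in\mathbb S^{d-1}$, put $y=x+te$ and $f'=\nabla f\cdot e$. Define the mean, the half-difference and the remainder
\begin{equation*}
\mu f=\frac{f(y)+f(x)}2,\qquad\delta f=\frac{f(y)-f(x)}2,\qquad\rho f=\mu f'-\frac2t\,\delta f .
\end{equation*}
These are functions of $(x,t,e)$. For a weight $w(t)$, let $\|\cdot\|_w$ be the norm of $L^2(w\dd x\dd t\dd e)$, and write $\|\cdot\|_\theta$ when $w=t^{-1-2\theta}$. In polar coordinates,
\begin{equation*}
[G]_{X^{\theta,2}}=2\|\delta(G\cdot e)\|_\theta .
\end{equation*}

\begin{lemma}\label{lem:rho}
Let $\nabla f\in L^2$. Then $\|\rho f\|_{L^2_x}\leq\omega_{\nabla f}(t)$, and $\|\rho f\|_w^2\leq3\|\delta f'\|_w^2$ for every nonincreasing weight $w$. If $\|\delta f'\|_\theta<\infty$, then $\|\rho f\|_\theta^2=\frac{1-\theta}{1+\theta}\|\delta f'\|_\theta^2$.
\end{lemma}
\begin{proof}
Let $z=te\cdot\xi/2$. Up to unimodular factors, $\delta f'$ and $\rho f$ arise from $f'$ by the multipliers $\sin z$ and $\cos z-z^{-1}\sin z$. The sum of their squares is
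\begin{equation*}
1-\frac{\sin2z}{z}+\frac{\sin^2z}{z^2}=4\int_0^1u\sin^2(uz)\dd u .
\end{equation*}
Therefore $\|\rho f(t)\|_{L^2_x}^2+\|\delta f'(t)\|_{L^2_x}^2=4\int_0^1u\|\delta f'(ut)\|_{L^2_x}^2\dd u$, which gives the first claim. Integrating against $w$ replaces $w(t)$ on the right by $4\int_0^1w(t/u)\dd u$. This is at most $4w(t)$ if $w$ is nonincreasing, and it equals $\frac2{1+\theta}w(t)$ if $w=t^{-1-2\theta}$.
\end{proof}

\section{Boundedness}

\subsection{Regularity of $\pg\psi$}\label{sec:core}

\begin{lemma}[Three points]\label{lem:three}
For $j=0,1,2$ let $z_j=a_jP_j$ with $a_j\geq0$ and $|P_j|=1$. Set $m_{jk}=\angle(P_j,P_k)|z_j-z_k|$. Then
\begin{equation*}
m_{01}+m_{12}\leq\tfrac12m_{02}+2\pi|z_0-2z_1+z_2| .
\end{equation*}
\end{lemma}
\begin{proof}
Both sides are continuous in $(a_j,P_j)$, so we may assume that the $z_j$ are pairwise linearly independent over $\R$. Let $u=z_1-z_0$, $v=z_2-z_1$ and $\gamma=\angle(u,v)$. The vector $z_1=z_0+u$ lies in the sector between $z_0$ and $u$, and $z_2=z_1+v$ lies in the sector between $z_1$ and $v$. Hence
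\begin{equation*}
\angle(z_0,z_1)+\angle(z_1,z_2)=\angle(z_0,u)-\angle(z_1,u)+\angle(z_1,v)-\angle(z_2,v)\leq\angle(z_0,z_2)+2\gamma ,
\end{equation*}
by the triangle inequality for angles. Since $|u|,|v|\leq\frac12|u+v|+\frac12|u-v|$ and angles do not exceed $\pi$,
\begin{equation*}
m_{01}+m_{12}\leq\tfrac12m_{02}+\gamma|u+v|+\pi|u-v| .
\end{equation*}
Finally, the law of cosines gives $(|u|+|v|)\sin\frac\gamma2\leq|u-v|$, so $\gamma|u+v|\leq\pi|u-v|$.
\end{proof}

Define the positive linear operator
\begin{equation*}
T\omega(t)=\sum_{j=0}^\infty2^{-j/p}\omega(2^jt).
\end{equation*}

\begin{proposition}\label{prop:marchaud}
If $1\leq p<\infty$ and $\nabla\psi\in L^p$, then $\omega_{\pg\psi}\leq C(d)\,T\omega_{\nabla\psi}$.
\end{proposition}
\begin{proof}
Write $\omega=\omega_{\nabla\psi}$, and let $m(t)=t^{-1}\sup_{|h|\leq t}\|M_h\|_{L^p}$ with $M_h$ as in \eqref{eq:M}. Note that $m\leq\pi\|\nabla\psi\|_{L^p}$.

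\textbf{Step 1: doubling.} Lemma \ref{lem:three} gives
\begin{equation*}
M_h(x)+M_h(x+h)\leq\tfrac12M_{2h}(x)+2\pi|\Delta_h\Delta_h\psi(x)| .
\end{equation*}
Take $L^p$ norms. Use $(\alpha+\beta)^p\geq\alpha^p+\beta^p$ on the left and $\|\Delta_h\Delta_h\psi\|_{L^p}\leq|h|\,\omega(|h|)$ on the right. We get
\begin{equation*}
2^{1/p}m(t)\leq m(2t)+2\pi\omega(t).
\end{equation*}
As $m$ is bounded, iteration yields $m(2t)\leq2\pi T\omega(t)$.

\textbf{Step 2: from chords to derivatives.} Let $|h|\leq t$ and $k=te_j$. The three points $x$, $x+h$, $x+k$ determine three angles between values of $P$ and three chords between values of $\psi$. Each triple obeys the triangle inequality, so two of its three members are at least half of its maximum. Thus for some pair of points both the angle and the chord are at least half of their maxima. With $\phi(x)=\angle(P(x),P(x+h))$, this shows that
\begin{equation*}
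\phi(x)|\Delta_k\psi(x)|\leq4\big(M_h(x)+M_k(x)+M_{k-h}(x+h)\big).
\end{equation*}
Since $\|t\partial_j\psi-\Delta_k\psi\|_{L^p}\leq t\omega(t)$, we obtain $\|\phi\,\partial_j\psi\|_{L^p}\leq24m(2t)+\pi\omega(t)$. The claim now follows from $|\Delta_h\pg\psi|\leq|\Delta_h\nabla\psi|+\phi|\nabla\psi|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(i)]
We have $|\pg\psi|=|\nabla\psi|$, which settles $s=1$. Let $\theta=s-1\in(0,\frac1p)$. The dilation $\omega\mapsto\omega(2^j\,\cdot)$ has norm $2^{j\theta}$ on $Y$, so $T$ is bounded on $Y$. By \eqref{eq:Y} and Proposition \ref{prop:marchaud},
\begin{equation}\label{eq:semi}
[\pg\psi]_{W^{\theta,p}}\leq C[\nabla\psi]_{W^{\theta,p}} .\qedhere
\end{equation}
\end{proof}

\subsection{Regularity of $\Lambda$}\label{sec:Lambda}
In this subsection $p=2$, and $\nabla\psi\in L^2$ unless stated otherwise. To distinguish $\Lambda$ from $\nabla a$, we work in the frame that bisects $P(x)$ and $P(y)$. Choose measurably $Q\in\C$ and $c,\sigma\in\R$, with $|Q|=c^2+\sigma^2=1$, such that $P(x)=Q(c-\imu\sigma)$ and $P(y)=Q(c+\imu\sigma)$. Let $\ell=\Lambda\cdot e$ and
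\begin{equation*}
\eta=\eta_1+\imu\eta_2=\conj Q\,\delta\psi',\qquad\zeta=\zeta_1+\imu\zeta_2=\conj Q\,\rho\psi,\qquad\beta=\IM[\conj Q\,\mu\psi'] .
\end{equation*}
Apply the rules $\delta(fg)=\mu f\,\delta g+\delta f\,\mu g$ and $\mu(fg)=\mu f\,\mu g+\delta f\,\delta g$ to $\psi=Pa$ and $\psi'=P(a'+\imu\ell)$. Since $\mu P=cQ$ and $\delta P=\imu\sigma Q$, they give
\begin{equation}\label{eq:frame}
\begin{aligned}
\eta_1&=c\,\delta a'-\sigma\,\mu\ell,&\eta_2&=c\,\delta\ell+\sigma\,\mu a',&\beta&=c\,\mu\ell+\sigma\,\delta a',\\
\zeta_1&=c\,\rho a-\sigma\,\delta\ell,&\zeta_2&=\beta-\tfrac2t\sigma\,\mu a .
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{eq:PL}
\conj Q\,\delta(P\ell)=c\,\delta\ell+\imu\sigma\,\mu\ell=c\,\delta\ell+\imu(c\,\delta a'-\eta_1).
\end{equation}

\begin{proposition}\label{prop:id}
Let $\mathcal U(t)$ and $\mathcal V(t)$ be the integrals over $(x,e)$ of
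\begin{align*}
U&=\eta_2^2-(\delta a')^2+c\,(\eta_1\,\delta a'-\eta_2\,\delta\ell),\\
V&=(\delta\ell)^2-(c\eta_2-\sigma\zeta_1)\,\delta\ell+\sigma(\zeta_2\,\delta a'-\eta_2\,\rho a).
\end{align*}
Then $\mathcal U(t)+\mathcal V(t)=\frac2t\int_0^t\mathcal U(u)\dd u$. Consequently, for $\kappa>1$, $r>0$ and $w_r=\max\{t,r\}^{-\kappa}$,
\begin{equation}\label{eq:weighted}
\kappa\int_r^\infty w_r\mathcal V\dd t=2\int_0^rw_r\,\mathcal U\dd t+(2-\kappa)\int_r^\infty w_r\,\mathcal U\dd t .
\end{equation}
\end{proposition}
\begin{proof}
Fix $e$. The function
\begin{equation*}
K(x,y)=a'(x)\big(a(y)-\RE[\conj{P(x)}\psi(y)]\big)=2\sigma^2a'(x)a(y)
\end{equation*}
vanishes for $y=x$. Its derivative in $y$ in the direction $e$ is
\begin{equation*}
K'(x,y)=a'(x)\RE\big[(\conj{P(y)}-\conj{P(x)})\psi'(y)\big].
\end{equation*}
Hence $\int K(x,x+te)\dd x=\int_0^t\int K'(x,x+ue)\dd x\dd u$ for all real $t$. The integrals converge absolutely because $\nabla\psi\in L^2$. Subtracting the same formula for $-t$ and translating $x$, we get
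\begin{equation*}
\int K(x,x+te)-K(x+te,x)\dd x=\int_0^t\int K'(x,x+ue)+K'(x+ue,x)\dd x\dd u .
\end{equation*}
It remains to identify the two integrands as $2t(U+V)$ and $4U$.

By \eqref{eq:frame}, $\sigma\,\mu a'=\eta_2-c\,\delta\ell$ and $\sigma\beta=\delta a'-c\eta_1$. Therefore
\begin{equation*}
\tfrac14\big(K'(x,y)+K'(y,x)\big)=\RE\big[\conj{\delta P}\,(\mu a'\,\delta\psi'-\delta a'\,\mu\psi')\big]=\sigma(\eta_2\,\mu a'-\beta\,\delta a')=U .
\end{equation*}
Next, $K(x,y)-K(y,x)=4\sigma^2(\mu a'\,\delta a-\delta a'\,\mu a)$ and $\frac2t\delta a=\mu a'-\rho a$. Thus
\begin{align*}
\tfrac1{2t}\big(K(x,y)-K(y,x)\big)-U
&=\sigma\,\mu a'\,\big(\tfrac2t\sigma\,\delta a-\eta_2\big)+\sigma\,\delta a'\,\big(\beta-\tfrac2t\sigma\,\mu a\big)\\
&=(c\,\delta\ell-\eta_2)(c\,\delta\ell+\sigma\,\rho a)+\sigma\zeta_2\,\delta a' .
\end{align*}
This equals $V$, because $c(c\,\delta\ell+\sigma\,\rho a)=\delta\ell+\sigma\zeta_1$ by \eqref{eq:frame}.

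To obtain \eqref{eq:weighted}, multiply the identity by $\kappa t^{-\kappa}$ and integrate over $t>r$. Fubini's theorem applies since $\mathcal U$ and $\mathcal V$ are bounded.
\end{proof}

\begin{proof}[Proof of the positive statements in Theorem \ref{thm:B}(i) and (ii)]
Let $\kappa=1+2\theta$ and $\nu=2-\kappa=3-2s$. Write $\|\cdot\|=\|\cdot\|_\theta$ and
\begin{equation*}
E=\|\eta\|,\quad A=\|\delta a'\|,\quad L=\|\delta\ell\|,\quad N^2=A^2+L^2,\quad B=\|\delta(P\ell)\| .
\end{equation*}
These are half the $X^{\theta,2}$ seminorms of $\nabla\psi$, $\nabla a$, $\Lambda$, $\pg\psi$ and $P\Lambda$. By \eqref{eq:PL},
\begin{equation}\label{eq:B}
B\leq N+E,\qquad\|\eta_1\|\leq A+B .
\end{equation}

\textbf{Step 1: finiteness.} If $E<\infty$, then $N,B<\infty$ by \eqref{eq:semi}, Lemma \ref{lem:korn} and \eqref{eq:B}. Conversely, let $N,B<\infty$. Apart from $\eta_2^2$, every term of $U$ and $V$ has a factor $\delta a'$, $\delta\ell$ or $\rho a$. So \eqref{eq:weighted} and Lemma \ref{lem:rho} give
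\begin{equation*}
\nu\|\eta_2\|_{w_r}^2\leq CN\big(N+\|\eta\|_{w_r}\big).
\end{equation*}
Here $\|\eta\|_{w_r}$ is finite because $\nabla\psi\in L^2$. With \eqref{eq:B} it follows that $\|\eta\|_{w_r}\leq C(\nu)(N+B)$, and $r\to0$ gives $E<\infty$. By Lemma \ref{lem:korn}, this proves the qualitative part of (ii).

\textbf{Step 2: the estimate \eqref{eq:Bi}.} Let $E<\infty$. Dominated convergence lets us take $r\to0$ in \eqref{eq:weighted}. The result is
\begin{equation}\label{eq:id}
\nu A^2+\kappa L^2-\nu\|\eta_2\|^2=\langle\delta a',b_1\rangle+\langle\delta\ell,b_2\rangle+\kappa\langle\sigma\eta_2,\rho a\rangle ,
\end{equation}
where $b_1=\nu c\eta_1-\kappa\sigma\zeta_2$ and $b_2=4\theta c\eta_2-\kappa\sigma\zeta_1$. Since $c^2+\sigma^2=1$,
\begin{equation*}
b_1^2\leq\nu^2\eta_1^2+\kappa^2\zeta_2^2,\qquad b_2^2\leq16\theta^2\eta_2^2+\kappa^2\zeta_1^2 .
\end{equation*}
Moreover $\kappa^2\frac{1-\theta}{1+\theta}=\frac{1+3\theta-4\theta^3}{1+\theta}\leq\frac32$. Lemma \ref{lem:rho} therefore gives $\kappa^2\|\zeta\|^2\leq\frac32E^2$ and $\kappa^2\|\rho a\|^2\leq\frac32A^2$. By Young's inequality, the right-hand side of \eqref{eq:id} is at most
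\begin{equation*}
\Big(\frac\nu4A^2+\frac{\|b_1\|^2}\nu\Big)+\Big(\frac\kappa2L^2+\frac{\|b_2\|^2}{2\kappa}\Big)+\Big(\frac\nu4A^2+\frac{3E^2}{2\nu}\Big).
\end{equation*}
Using $\nu\leq2\kappa$ and $8\theta^2/\kappa\leq2\theta=1-\nu$, we obtain
\begin{equation*}
\tfrac12(\nu A^2+\kappa L^2)\leq\nu E^2+\frac{8\theta^2}\kappa E^2+\frac{\kappa^2}\nu\|\zeta\|^2+\frac{3E^2}{2\nu}\leq\Big(1+\frac3\nu\Big)E^2 .
\end{equation*}
Hence $\nu^2A^2+\nu\kappa L^2\leq8E^2$, which implies \eqref{eq:Bi}.

\textbf{Step 3: the estimate \eqref{eq:Bii}.} By Step 2 and \eqref{eq:B}, $N^2\leq8E^2/\nu^2$ and $B\leq4E/\nu$. This gives the upper bound. Since $\|b_1\|^2+\|b_2\|^2\leq\frac{11}2E^2$, the right-hand side of \eqref{eq:id} has modulus at most $(\sqrt{11/2}+\sqrt{3/2})NE\leq4NE$. Together with \eqref{eq:B}, this yields
\begin{equation*}
\nu E^2\leq2\nu(A^2+B^2)+\nu A^2+\kappa L^2+\frac\nu2E^2+\frac8\nu N^2 .
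\end{equation*}
As $\nu\leq1$ and $\nu\kappa\leq1$, we conclude that $\nu^2E^2\leq22N^2+4B^2$. This implies the lower bound.

\textbf{Step 4: the homogeneous space.} Now assume only $\nabla\psi\in\dot W^{\theta,2}\subset L^q$, where $q=\frac{2d}{d-2\theta}$. Take $0\leq\varphi\in C_c^\infty$ with integral one, and set
\begin{equation*}
\varphi_n=n^{-d}\varphi(\cdot/n),\qquad g_n=\varphi_n*\psi,\qquad\psi_n=\psi-g_n+g_n(0).
\end{equation*}
By the Cauchy--Schwarz inequality, $\nabla\psi_n=-\int\varphi_n(h)\Delta_{-h}\nabla\psi\dd h$ lies in $L^2$. For $u\in L^2$, the norm $\|\varphi_n*u\|_{L^2}$ is at most $\|u\|_{L^2}$ and tends to zero. Taking $u=\Delta_h\nabla\psi$ shows that $[\nabla g_n]_{W^{\theta,2}}\to0$. Also $\|\nabla g_n\|_{L^\infty}\lesssim n^{-d/q}\|\nabla\psi\|_{L^q}\to0$, so $\pg\psi_n\to\pg\psi$ almost everywhere by Lemma \ref{lem:Lp}. Fatou's lemma transfers \eqref{eq:semi} and \eqref{eq:Bi} from $\psi_n$ to $\psi$. Finally, $|\pg\psi|=|\nabla\psi|\in L^q$.
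\end{proof}

\subsubsection{Regularity at the endpoint $s=\frac32$}

\begin{proof}[Proof of the estimates in Theorem \ref{thm:B}(iv) and (v)]
Let $\omega=\omega_{\nabla\psi}$. Under either hypothesis, $I=\int_0^\infty t^{-3/2}\omega\dd t$ is finite. By monotonicity, $t^{-1/2}\omega(t)\lesssim\int_t^{2t}u^{-3/2}\omega\dd u$. With Proposition \ref{prop:marchaud} this gives
\begin{equation}\label{eq:end}
\omega(t)=o(t^{1/2})\ \text{ as }t\to0,\qquad\omega(t)+\omega_{\pg\psi}(t)\lesssim I\,t^{1/2}.
\end{equation}
The second bound is the required estimate for $a$.

For $\Lambda$, take $\kappa=2$ in \eqref{eq:weighted}, which becomes $\int_r^\infty t^{-2}\mathcal V\dd t=r^{-2}\int_0^r\mathcal U\dd t$. By \eqref{eq:end} we have $\mathcal U\lesssim\omega(\omega+\omega_{\pg\psi})=o(t)$, so the right-hand side has upper limit at most zero as $r\to0$. Moreover,
\begin{equation*}
2V\geq(\delta\ell)^2-|\eta|^2-|\zeta|^2-2|\zeta||\delta a'|-2|\eta||\rho a| .
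\end{equation*}
Lemma \ref{lem:rho} gives $\|\zeta\|_{1/2}^2=\frac13\|\eta\|_{1/2}^2$. Letting $r\to0$, we obtain
\begin{equation}\label{eq:end2}
\|\delta\ell\|_{1/2}^2\leq\frac43\|\eta\|_{1/2}^2+2\iiint\big(|\zeta||\delta a'|+|\eta||\rho a|\big)\frac{\dd x\dd t\dd e}{t^2}.
\end{equation}
By Lemma \ref{lem:rho} and \eqref{eq:end}, the right-hand side is at most $C\int_0^\infty t^{-2}\omega\,It^{1/2}\dd t=CI^2$. Hence $\Lambda\in W^{1/2,2}$ by Lemma \ref{lem:korn}, and (iv) follows.

For (v), write $t^{-2}=t^{-1-\varepsilon}t^{-1+\varepsilon}$. By the Cauchy--Schwarz inequality, Lemma \ref{lem:rho} and \eqref{eq:Bi}, the last term of \eqref{eq:end2} is at most
\begin{equation*}
4\|\eta\|_{1/2+\varepsilon}\|\delta a'\|_{1/2-\varepsilon}\leq\frac{4\sqrt2}\varepsilon\|\eta\|_{1/2+\varepsilon}\|\eta\|_{1/2-\varepsilon}.
\end{equation*}
Since $4\sqrt2<7$, this proves (v).
\end{proof}

\section{Continuity}\label{sec:cont}

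\begin{proof}[Proof of Theorem \ref{thm:A}(ii)]
Let $G_n=\pg\psi_n-\pg\psi$. Lemma \ref{lem:Lp} gives $G_n\to0$ in $L^p$, which settles $s=1$. Let $s>1$. By Proposition \ref{prop:marchaud},
\begin{equation*}
\omega_{G_n}\leq CT\omega_{\nabla\psi_n}+CT\omega_{\nabla\psi}\leq2CT\omega_{\nabla\psi}+CT\omega_{\nabla\psi_n-\nabla\psi}.
\end{equation*}
Also $\omega_{G_n}\leq2\|G_n\|_{L^p}$. Therefore
\begin{equation*}
\omega_{G_n}\leq\min\big\{2\|G_n\|_{L^p},\,2CT\omega_{\nabla\psi}\big\}+CT\omega_{\nabla\psi_n-\nabla\psi}.
\end{equation*}
The first term tends to zero in $Y$ by dominated convergence. The second does so because $T$ is bounded on $Y$. By \eqref{eq:Y}, $[G_n]_{W^{s-1,p}}\to0$.
\end{proof}

\section{Unboundedness}\label{sec:examples}

Fix $\chi\in C_c^\infty((-2,2);[0,1])$ with $\chi=1$ on $[-1,1]$. For $0\leq b\in C_c^\infty((-2,2))$ and $\tau\geq0$, let
\begin{equation*}
\Psi_{b,\tau}(x)=(x_1+\imu\tau)\,b(x_1)\chi(x_2)\cdots\chi(x_d).
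\end{equation*}
If $\tau>0$, this function has the smooth polar factor $(x_1+\imu\tau)/|x_1+\imu\tau|$, so $\pg\Psi_{b,\tau}$ is smooth.

\begin{lemma}\label{lem:model}
Let $\nabla\psi\in L^2$, and suppose $\psi=\lambda(x_1+\imu\tau)$ on the box $D=[-r,r]\times[-1,1]^{d-1}$, where $\lambda,r>0$ and $0\leq5\tau\leq r$. Then
\begin{equation}\label{eq:model}
\begin{aligned}
\|\Delta_{te_1}\partial_1a\|_{L^2(D)}^2&\gtrsim\lambda^2t&&\text{for }\tau\leq t\leq r,\\
\|\Delta_{te_1}\Lambda_1\|_{L^2(D)}^2&\gtrsim\lambda^2\tau&&\text{for }2\tau\leq t\leq4\tau .
\end{aligned}
\end{equation}
If $\tau>0$, then uniformly in $\theta\in[\frac14,\frac12]$,
\begin{equation}\label{eq:model2}
[\nabla a]_{X^{\theta,2}}^2\gtrsim\lambda^2\tau^{1-2\theta}\log\frac r\tau,\qquad[\Lambda]_{X^{\theta,2}}^2\gtrsim\lambda^2\tau^{1-2\theta}.
\end{equation}
The bounds coming from disjoint translated boxes may be added.
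\end{lemma}
\begin{proof}
On $D$ we have $\partial_1a+\imu\Lambda_1=\lambda(x_1-\imu\tau)/\sqrt{x_1^2+\tau^2}$. For $-t/2<x_1<0$, the increment of $\partial_1a$ is at least $\lambda/\sqrt5$. For $0<x_1<\tau$, the increment of $\Lambda_1$ is at least $\lambda(1/\sqrt2-1/\sqrt5)$. This proves \eqref{eq:model}. The remaining claims follow by integrating in $t$ and using Lemma \ref{lem:korn}.
\end{proof}

\subsection{Sharpness of blow-up rates}

\begin{lemma}\label{lem:log}
Let $b_n(x_1)=n^{-1/2}\sum_{j=1}^n\chi(2^jx_1)$. The functions $\Phi_n=\Psi_{b_n,4^{-n}}$ are bounded in $W^{3/2,2}(\R^d)$.
\end{lemma}
\begin{proof}
Taking the tensor product with a fixed test function is bounded on $W^{3/2,2}$, so let $d=1$. The imaginary part of $\Phi_n$ has norm at most $C4^{-n}\sum_{j\leq n}2^j\lesssim1$. The real part is $n^{-1/2}\sum_{j=1}^n2^{-j}g(2^jx)$ with $g(x)=x\chi(x)$. Its Fourier transform is bounded by a constant times
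\begin{equation*}
n^{-1/2}\sum_{j=1}^n4^{-j}(1+2^{-j}|\xi|)^{-3}\lesssim n^{-1/2}\min\big\{(1+|\xi|)^{-2},\,2^n|\xi|^{-3}\big\}.
\end{equation*}
The square of the right-hand side has bounded integral against $(1+|\xi|)^3\dd\xi$.
\end{proof}

For $n\geq4$, Lemma \ref{lem:model} applies to $\Phi_n$ with $\lambda=\sqrt n$, $r=2^{-n}$ and $\tau=4^{-n}$. For $\theta=\frac12-\frac1n$ we have $\tau^{1-2\theta}=\frac1{16}$, so the lower bounds \eqref{eq:model2} are of order $n^2$ and $n$. By Lemmas \ref{lem:log} and \ref{lem:korn}, $\psi_n=\Phi_n$ is the sequence required in Theorem \ref{thm:B}(i).

For Theorem \ref{thm:B}(ii), take $\psi_n=n^{-1}\eul^{\imu nx_1}g$ with $0\leq g\in C_c^\infty$ and $g\neq0$. Then $\pg\psi_n=n^{-1}\nabla g+\imu ge_1$ and $P_n\nabla a_n=n^{-1}\eul^{\imu nx_1}\nabla g$ are bounded in $W^{1,2}$. By Lemma \ref{lem:korn}, the $X^{\theta,2}$ seminorm of $P_n\Lambda_n=\eul^{\imu nx_1}ge_1$ tends to infinity. So does that of $\nabla\psi_n=P_n\nabla a_n+\imu P_n\Lambda_n$.

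\subsection{Failure of regularity}

\begin{proof}[Proof of the discontinuity in Theorem \ref{thm:B}(iv)]
The functions $\psi_n=\Psi_{\chi,1/n}$ converge to $\psi=\Psi_{\chi,0}$ in every Sobolev space. We have $\Lambda=0$, whereas $[\Lambda_n]_{X^{1/2,2}}\gtrsim1$ for $n\geq5$ by \eqref{eq:model2}. Since $a_n\in C_c^\infty$, we have $\omega_{\nabla a_n}(t)=o(t^{1/2})$ for each $n$. On the other hand, $\omega_{\nabla a}(t)\gtrsim t^{1/2}$ for $t\leq1$ by \eqref{eq:model}. Thus $\|\nabla a_n-\nabla a\|_{B^{1/2}_{2,\infty}}\gtrsim1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(vi)]
In both sums below the supports are separated and locally finite, so $\psi$ and $\pg\psi$ are smooth. For $s=\frac32$, take
\begin{equation*}
\psi(x)=\sum_{k\geq1}2^{-k}\Phi_{8^k}(x-5ke_1).
\end{equation*}
Lemma \ref{lem:log} gives $\psi\in W^{3/2,2}$. By \eqref{eq:model2}, both $[\nabla a]_{X^{1/2,2}}^2$ and $[\Lambda]_{X^{1/2,2}}^2$ are at least a constant times $4^{-k}8^k$ for every $k$. Hence they are infinite.

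All the remaining claims follow from the single example
\begin{equation*}
\psi(x)=\sum_{k\geq3}k^{-1}\Psi_{\chi,2^{-k}}(x-5ke_1).
\end{equation*}
It lies in every $W^{s,2}$ because $\sum k^{-2}<\infty$. Adding the bounds \eqref{eq:model2} gives $[\nabla a]_{X^{1/2,2}}^2\gtrsim\sum k^{-1}=\infty$. By \eqref{eq:model}, $\omega_\Lambda(t)\gtrsim k^{-1}t^{1/2}$ for $t\in[2^{1-k},2^{2-k}]$, so $\int_0^1t^{-3/2}\omega_\Lambda\dd t=\infty$. Thus $\nabla a\notin W^{1/2,2}$ and $\Lambda\notin B^{1/2}_{2,1}$. For $s>\frac32$ we have $W^{s-1,2}\subset B^{1/2}_{2,1}\subset W^{1/2,2}$, so neither field belongs to $W^{s-1,2}$.
\end{proof}

\end{document}
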